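# A Short Proof of Bootstrap Validity for $(s_0,p)$-Norm Tests of High Dimensional Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Zhang, Zhou and Liu (2018) test high dimensional parameters through the $(s_0,p)$-norm of a vector of studentized $U$-statistics. Their main theorem says that the multiplier bootstrap consistently estimates the null distribution of this norm. We give a short, self-contained proof. A single Lindeberg argument treats the statistic and two bootstrap replicates together, so no covariance matrix is estimated and no Gaussian comparison is needed. The proof uses only Taylor's formula, Gaussian integration by parts and elementary moment bounds. It works under the weaker scaling $s_0^{10}\log^7(qn)=o(n)$. It also gives the size theorem for the data-adaptive combined test, without the density condition originally imposed.

**Keywords:** high dimensional hypothesis tests; $U$-statistics; multiplier bootstrap; Lindeberg method.

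## 1. Introduction

Many high dimensional testing problems, including those for means, covariances and rank correlations, concern parameters estimated by $U$-statistics. Zhou, Zhang, Zhou and Liu [16] handle them with one family of bootstrap tests. The validity of these tests rests on their Theorem 3.1, whose proof depends on several substantial results. This paper proves it from first principles.

### 1.1. General setup

For $\gamma=1,2$, let $X_{\gamma1},\dots,X_{\gamma n_\gamma}$ be i.i.d. random vectors, the two samples being independent. Given symmetric kernels $\Phi_1,\dots,\Phi_q$ of fixed order $m\ge1$, set
$$
\hat u_{\gamma,j}=\binom{n_\gamma}{m}^{-1}\sum_{k_1<\dots<k_m}\Phi_j(X_{\gamma k_1},\dots,X_{\gamma k_m}),\qquad u_{\gamma,j}=\mathbb E\hat u_{\gamma,j}.
$$
The null hypothesis $\mathbf H_0$ is $u_1=u_0$, for a given $u_0\in\mathbb R^q$, in the one-sample problem. It is $u_1=u_2$ in the two-sample problem. For $1\le s_0\le q$ and $1\le p\le\infty$, the norm $\|x\|_{(s_0,p)}$ is the $\ell_p$-norm of the $s_0$ coordinates of $x$ that are largest in absolute value.

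### 1.2. Background and existing work

The proof in [16] follows the scheme of Chernozhukov, Chetverikov and Kato [6, 7], which Chen [5] extended to maxima of $U$-statistics. The statistic is first approximated by a Gaussian vector. That vector is then compared with the conditionally Gaussian bootstrap.

To carry this out, [16] imports five results:

- Barvinok's approximation of convex bodies by polytopes [2];
- the central limit theorem for rectangles of [7];
- the Gaussian comparison theorem of [7];
- Nazarov's anti-concentration inequality [14];
- the Arcones–Giné inequality for degenerate $U$-statistics [1].

It also needs a long entrywise analysis of the $q\times q$ jackknife covariance matrix. Much sharper limit theorems for rectangles are now available [8, 10, 13]. They can be inserted into the same scheme, but they do not remove any of its stages, and their own proofs are long.

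The devices we use have earlier sources. Lindeberg's method was applied to the log-sum-exp function by Chatterjee [4], and the stability of its weights is exploited in [6]. Anti-concentration is derived from this function by Gaussian integration by parts in Chernozhukov and Koike [9, Theorem 1]. See also [8] and the expected-curvature argument of [11, Section 6.3]. Our Lemma A.2(c) is a version of that calculation. Our test function is a logistic smoothing averaged over translations, as in He and Cheng [10].

The use of two replicates goes back to Hoeffding [12]; see Bücher and Kojadinovic [3] for the bootstrap. Lemma A.1 is an Efron–Stein form of the martingale inequality in Rio [15]. The sets we work with are the closed sparsely convex sets of [7].

### 1.3. Our contributions

We arrange these devices so that most stages of the existing proof are not needed.

- First, one unconditional limit theorem covers both the statistic and the bootstrap. This removes covariance matrix estimation and Gaussian comparison.
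- Secondly, one inequality, (C.1), absorbs the errors from discretization, smoothing, linearization and studentization. Rounding to a grid replaces Barvinok's theorem, and a one-line bound on a second derivative replaces Nazarov's inequality.
- Thirdly, one moment inequality, applied twice, controls the jackknife error and then the Hoeffding remainder. No truncation or theory of degenerate $U$-statistics is used.
- Finally, the argument applies unchanged to intersections of $(s_0,p)$-balls. The size theorem for the combined test [16, Theorem 3.3] then follows quickly.

### 1.4. Notation

We assume $n_1\asymp n_2\asymp n:=\max(n_1,n_2)$, with $n=n_1$ in the one-sample problem. The distributions, the kernels, $q$ and $s_0$ may depend on $n$. We put $L=\log(qn)$ and take $n$ large enough that $L\ge3$.

For a vector, $\|x\|_p$ is the $\ell_p$-norm and $\|x\|_0$ is the number of nonzero coordinates. A scalar added to a vector is added to each coordinate. For a random variable, $\|\zeta\|_{L^r}=(\mathbb E|\zeta|^r)^{1/r}$. Conditional probability given the data is $\mathbb P^*$. Positive constants $c,C$ do not depend on $n,q,s_0,p,r$ and may change from line to line.

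### 1.5. Paper organization

Section 2 recalls the tests, Section 3 states the results, and Section 4 discusses their scope. Appendix A states three lemmas, Appendix B derives the results from them, and Appendix C proves the lemmas.

## 2. Methodology

All procedures in this section are from [16]. We write the definitions and proofs for two samples. For one sample, delete every term with $\gamma=2$, except that $\hat u_{2,j}$ in the numerator of $N_j$ becomes $u_{0,j}$. This gives the statistics called $W$ in [16].

### 2.1. Individual tests based on the $(s_0,p)$-norm

Let $Q_{\gamma k,j}$ be the average of $\Phi_j$ over the $m$-subsets of sample $\gamma$ that contain the $k$th observation. The jackknife variance estimator is
$$
\hat v_{\gamma,j}=\frac{m^2}{n_\gamma}\sum_k(Q_{\gamma k,j}-\hat u_{\gamma,j})^2 .
$$
With i.i.d. standard normal multipliers $\varepsilon^b_{\gamma k}$ independent of the data, the $b$th bootstrap replicate is
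$$
\hat u^b_{\gamma,j}=\frac m{n_\gamma}\sum_k\varepsilon^b_{\gamma k}(Q_{\gamma k,j}-\hat u_{\gamma,j}).
$$
Define $N,N^b\in\mathbb R^q$ by
$$
N_j=\frac{\hat u_{1,j}-\hat u_{2,j}}{\sqrt{\hat v_{1,j}/n_1+\hat v_{2,j}/n_2}},\qquad
N^b_j=\frac{\hat u^b_{1,j}-\hat u^b_{2,j}}{\sqrt{\hat v_{1,j}/n_1+\hat v_{2,j}/n_2}},
$$
reading a ratio with zero denominator as zero. The test statistic is $N_{(s_0,p)}=\|N\|_{(s_0,p)}$, with replicates $N^b_{(s_0,p)}=\|N^b\|_{(s_0,p)}$ for $b=1,\dots,B$. Its estimated $P$-value is
$$
\hat P_p=\frac{\#\{b:N^b_{(s_0,p)}>N_{(s_0,p)}\}}{B+1}.
$$

### 2.2. Data-adaptive combined test

Fix a finite set $\mathcal P\subset[1,\infty]$. The combined statistic and its low cost replicates are
$$
N_{\rm ad}=\min_{p\in\mathcal P}\hat P_p,\qquad
N^b_{\rm ad}=\min_{p\in\mathcal P}\frac{\#\{b'\ne b:N^{b'}_{(s_0,p)}>N^b_{(s_0,p)}\}}{B}.
$$
The test rejects at level $\alpha$ when
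$$
\hat P_{\rm ad}:=\frac{1+\#\{b:N^b_{\rm ad}\le N_{\rm ad}\}}{B+1}\le\alpha .
$$

## 3. Theoretical properties

### 3.1. Assumptions

Put $\Psi_{\gamma,j}=\Phi_j(X_{\gamma1},\dots,X_{\gamma m})-u_{\gamma,j}$ and $h_{\gamma,j}(X_{\gamma1})=\mathbb E[\Psi_{\gamma,j}\mid X_{\gamma1}]$. Let $K$ and $b_0$ be positive constants.

- **(E)** $\mathbb E\exp(|\Psi_{\gamma,j}|/K)\le2$ for all $\gamma,j$.
- **(M1)** $\mathbb E(v^\top h_\gamma(X_{\gamma1}))^2\ge b_0\|v\|_2^2$ for each $\gamma$, whenever $\|v\|_0\le s_0$.
- **(S)** $s_0^{10}L^7=o(n)$.

Assumptions (E) and (M1) are those of [16]. We do not use its further moment assumption (M2). In place of (S), it assumes

- **(A)** $s_0^2\log q=O(n^\delta)$ for some $0<\delta<1/7$.

Under (A) we have $s_0^2L=O(n^\delta\log n)$, hence $s_0^{10}L^7\le(s_0^2L)^7=o(n)$. So (A) implies (S).

### 3.2. Theoretical properties of the $(s_0,p)$-norm based test statistics

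The following result contains Theorem 3.1 of [16].

**Theorem 3.1.** *Assume (E), (M1) and (S), and let $p\in[1,\infty]$. Under $\mathbf H_0$, in both the one-sample and the two-sample problem,*
$$
\sup_{z\in\mathbb R}\Big|\mathbb P\big(N_{(s_0,p)}\le z\big)-\mathbb P^*\big(N^b_{(s_0,p)}\le z\big)\Big|=o_p(1)\qquad\text{as }n\to\infty .
$$

The proof is in Appendix B.1. We show that $(N,N^1,N^2)$ is close to a sum of independent vectors whose three blocks are uncorrelated and have the same covariance. The triple therefore behaves like three independent copies of one Gaussian vector. This determines the first two moments of every bootstrap probability under consideration.

### 3.3. Theoretical properties of the combined test

The oracle $P$-value of $N_{(s_0,p)}$ is $P_p=1-F_p(N_{(s_0,p)})$, where $F_p$ is its distribution function. Put $\tilde N_{\rm ad}=\min_{p\in\mathcal P}P_p$, and let $\tilde F_{\rm ad}$ be the distribution function of $\tilde N_{\rm ad}$.

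**Theorem 3.2.** *Assume (E), (M1) and (S), and let $0<\alpha<1$. Under $\mathbf H_0$, in both problems, as $n,B\to\infty$,*
$$
\mathbb P(\hat P_{\rm ad}\le\alpha)\to\alpha\qquad\text{and}\qquad\hat P_{\rm ad}-\tilde F_{\rm ad}(\tilde N_{\rm ad})=o_p(1).
$$

The proof is in Appendix B.2.

**Remark 3.3.** Let $G\sim N(0,\Sigma)$, where $\Sigma$ is the correlation matrix associated with $\sum_\gamma n_\gamma^{-1}\operatorname{Cov}h_\gamma(X_{\gamma1})$. Let $h_q(\epsilon)$ be the largest reciprocal density of $\|G\|_{(s_0,p)}$ between its $\epsilon$- and $(1-\epsilon)$-quantiles, over $p\in\mathcal P$. Theorem 3.3 of [16] reaches the conclusion of Theorem 3.2 under

- **(A)″** $h_q(\epsilon)^{0.6}s_0^2\log q=o(n^{1/10})$ for every $\epsilon$.

Appendix B.3 shows that, given (E) and (M1), this condition implies (S). So Theorem 3.2 contains that result.

## 4. Summary and discussion

Both size theorems of [16] follow from one limit theorem for sums of independent vectors, Lemma A.3, and one linearization. We have not revisited the power theorems of [16]. We do not claim that the exponents in (S) are optimal. For rectangles, the more elaborate methods of [8, 10] allow a much larger dimension.

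## Appendix A: Useful lemmas

**Lemma A.1.** *Let $r\ge2$, and let $\zeta\in L^r$ be a function of finitely many independent variables $\omega_i$. Let $\mathbb E_I$ denote integration over the $\omega_i$ with $i\in I$. Suppose that for each $i\in I$ there is a function $\zeta_i$ of the same variables such that $\zeta-\zeta_i$ does not depend on $\omega_i$. Then*
$$
\|\zeta-\mathbb E_I\zeta\|_{L^r}^2\le4r\sum_{i\in I}\|\zeta_i\|_{L^r}^2 .
$$

For $y\in\mathbb R^M$, put
$$
F(y)=\log\Big(1+\sum_{j=1}^Me^{y_j}\Big),\qquad\pi_j=\partial_jF .
$$
The weights $\pi_j$ are positive and have sum less than one.

**Lemma A.2.**

*(a) We have $0\le F(y)-(\max_jy_j)_+\le\log(2M)$.*

*(b) For any $r\ge3$, $F(y+x)$ differs from its second order Taylor polynomial at $y$ by at most $e^2\sum_j\pi_j(y)|x_j|^3+\|x\|_\infty^r$.*

*(c) If $Y$ is a Gaussian vector with any mean and all variances equal to $\beta^2>0$, then*
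$$
\frac{d^2}{da^2}\,\mathbb EF(Y+a)\le\frac{\sqrt{2\log(2M)}}{\beta}.
$$

Let $\mathcal A_d$ be the class of all intersections of half-spaces $\{x\in\mathbb R^d:v^\top x\le t\}$ with $1\le\|v\|_0\le s_0$. It includes $\emptyset$ and $\mathbb R^d$.

**Lemma A.3.** *Let $q\le d\le3q$. Let $T=\sum_i\xi_i$ be a sum of at most $2n$ independent centered vectors in $\mathbb R^d$ such that*
$$
\|\xi_{ij}\|_{L^r}\le\frac{Cr^{3/2}}{\sqrt n}\quad(r\ge2),\qquad
\operatorname{Var}(v^\top T)\ge c\|v\|_2^2\quad(\|v\|_0\le s_0).\tag{A.1}
$$
*Suppose that (S) holds, or that $T$ is Gaussian. Let $\bar G\sim N(0,\operatorname{Cov}T)$. Then every random vector $T'$ with $s_0\sqrt L\,\|T'-T\|_\infty=o_p(1)$ satisfies*
$$
\sup_{A\in\mathcal A_d}\big|\mathbb P(T'\in A)-\mathbb P(\bar G\in A)\big|\to0 .
$$

## Appendix B: Proof of main results

### B.1. Proof of Theorem 3.1

**Step (i): the linear part.** By (E) and Jensen's inequality, $\Psi_{\gamma,j}$ and $h_{\gamma,j}(X_{\gamma1})$ have $L^r$-norm at most $Cr$. With (M1), this gives
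$$
\tau_j^2:=\sum_\gamma n_\gamma^{-1}\,\mathbb Eh_{\gamma,j}(X_{\gamma1})^2\asymp n^{-1}
$$
uniformly in $j$. Index the observations by $i=(\gamma,k)$. With the sign $+$ for $\gamma=1$ and $-$ for $\gamma=2$, put
$$
Z_{ij}=\pm\frac{h_{\gamma,j}(X_{\gamma k})}{n_\gamma\tau_j},\qquad
T=(T^0,T^1,T^2)=\sum_i\big(Z_i,\ \varepsilon_i^1Z_i,\ \varepsilon^2_iZ_i\big).
$$
The variables $1,\varepsilon^1_i,\varepsilon^2_i$ are orthonormal and independent of $Z_i$. Hence $\operatorname{Cov}T=\operatorname{diag}(\Sigma,\Sigma,\Sigma)$, where $\Sigma=\operatorname{Cov}T^0$ is the correlation matrix of Remark 3.3.

We have $\|Z_{ij}\|_{L^r}\le Cr/\sqrt n$ and $\|\varepsilon^b_i\|_{L^r}\le\sqrt r$. Applying (M1) to $(v_j/\tau_j)_j$ gives $v^\top\Sigma v\ge c\|v\|_2^2$ when $\|v\|_0\le s_0$. Thus $T$ satisfies (A.1). Lemma A.3, with $T'=T$ and $A$ a cube, and the Gaussian tail bound give
$$
\|T\|_\infty=O_p(\sqrt L).\tag{B.1}
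$$

**Step (ii): linearization.** Fix $\gamma$ and $j$, and drop these subscripts except in $n_\gamma$. Put
$$
D_k=Q_k-u-h(X_k),\qquad R=\hat u-u-\frac m{n_\gamma}\sum_kh(X_k).
$$
Both $\hat u-u$ and $Q_k-u$ are averages of centered kernel values. The terms involving a given $X_l$ (with $l\ne k$ for $Q_k$) form a fraction at most $m/n_\gamma$ of all terms. Their contribution therefore has $L^r$-norm at most $Cr/n$. Since $D_k=Q_k-\mathbb E[Q_k\mid X_k]$, Lemma A.1 gives
$$
\|\hat u-u\|_{L^r}+\|D_k\|_{L^r}\le Cr^{3/2}/\sqrt n.\tag{B.2}
$$
The terms of $\hat u-u$ involving $X_k$ add up to $(m/n_\gamma)(Q_k-u)$. So $R-(m/n_\gamma)D_k$ does not depend on $X_k$. As $\mathbb ER=0$, a second use of Lemma A.1 gives
$$
\|R\|_{L^r}\le Cr^2/n.\tag{B.3}
$$

Now restore the subscripts and put
$$
\hat Z_{ij}=\pm\frac{Q_{\gamma k,j}-\hat u_{\gamma,j}}{n_\gamma\tau_j},\qquad
\rho_j=\Big(\sum_i\hat Z_{ij}^2\Big)^{1/2},\qquad
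\delta_j=\Big(\sum_i(\hat Z_{ij}-Z_{ij})^2\Big)^{1/2}.
$$
By (B.2) and Minkowski's inequality in $L^{r/2}$, we have $\|\delta_j\|_{L^r}\le Cr^{3/2}/\sqrt n$. Write $N^0=N$. Then $N^b_j=U^b_j/\rho_j$, where
$$
U^0_j=\frac{\hat u_{1,j}-\hat u_{2,j}}{m\tau_j},\qquad U^b_j=\sum_i\varepsilon^b_i\hat Z_{ij}\quad(b=1,2).
$$
Under $\mathbf H_0$ we have $U^0_j-T^0_j=(R_{1,j}-R_{2,j})/(m\tau_j)$, to which (B.3) applies. For $b=1,2$, the difference $U^b_j-T^b_j$ is $N(0,\delta_j^2)$ given the data. Hence
$$
\|U^b_j-T^b_j\|_{L^r}\le Cr^2/\sqrt n\qquad(b=0,1,2).\tag{B.4}
$$
By the triangle inequality, $|\rho_j-1|\le\delta_j+|\sum_iZ_{ij}^2-1|$. Since $\mathbb E\sum_iZ_{ij}^2=1$, Lemma A.1 with $\zeta_i=Z_{ij}^2$ gives
$$
\|\rho_j-1\|_{L^r}\le Cr^{5/2}/\sqrt n.\tag{B.5}
$$
Take $r=L$. A maximum over $j\le q$ then multiplies the bounds (B.4) and (B.5) by at most $q^{1/L}\le e$. With (B.1), we obtain
$$
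\|N^b-T^b\|_\infty\le\frac{\|U^b-T^b\|_\infty+\|T^b\|_\infty\max_j|\rho_j-1|}{\min_j\rho_j}=O_p\Big(\frac{L^3}{\sqrt n}\Big).
$$
By (S), $s_0L^{7/2}/\sqrt n\to0$. So Lemma A.3 applies with $T'=(N,N^1,N^2)$. Denote the supremum in its conclusion by $\kappa_n$, so that $\kappa_n\to0$.

**Step (iii): two replicates.** Let $G\sim N(0,\Sigma)$, $A\in\mathcal A_q$ and $\mu=\mathbb P(G\in A)$. Every product of three factors equal to $A$ or $\mathbb R^q$ belongs to $\mathcal A_{3q}$. Hence
$$
|\mathbb P(N\in A)-\mu|\le\kappa_n.\tag{B.6}
$$
Since $N^1$ and $N^2$ are i.i.d. given the data, we also have
$$
\mathbb E\big(\mathbb P^*(N^1\in A)-\mu\big)^2
=\mathbb P(N^1\in A,\,N^2\in A)-2\mu\,\mathbb P(N^1\in A)+\mu^2\le3\kappa_n.\tag{B.7}
$$

Let $\theta:\mathbb R^q\to\mathbb R$ be any function such that the sets $\{\theta\le z\}$ lie in $\mathcal A_q$ and $\theta(G)$ has a continuous distribution function $J$. Put $J^*(z)=\mathbb P^*(\theta(N^1)\le z)$. For an integer $k\ge2$, choose $z_l$ with $J(z_l)=l/k$ for $0<l<k$. By monotonicity and (B.7),
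$$
\mathbb E\sup_z|J^*(z)-J(z)|\le\frac1k+\sum_{l=1}^{k-1}\mathbb E|J^*(z_l)-J(z_l)|\le\frac1k+k\sqrt{3\kappa_n}.\tag{B.8}
$$
Let $n\to\infty$ and then $k\to\infty$. Together with (B.6), this gives
$$
\sup_z|\mathbb P(\theta(N)\le z)-J^*(z)|=o_p(1).
$$

It remains to check that $\theta=\|\cdot\|_{(s_0,p)}$ qualifies. With $1/p+1/p'=1$,
$$
\|x\|_{(s_0,p)}=\max\{v^\top x:\ \|v\|_0\le s_0,\ \|v\|_{p'}=1\},
$$
so the sublevel sets lie in $\mathcal A_q$. In polar coordinates, $\theta(G)=\chi\,\theta(\Sigma^{1/2}\omega)$, where $\omega$ is uniform on the sphere and the radius $\chi$ is independent of $\omega$ and has a density. The second factor is almost surely positive, so $J$ is continuous. ∎

### B.2. Proof of Theorem 3.2

Let $\Gamma_p$ be the continuous distribution function of $\|G\|_{(s_0,p)}$, and put
$$
\theta(x)=\max_{p\in\mathcal P}\Gamma_p\big(\|x\|_{(s_0,p)}\big).
$$
The sublevel sets of $\theta$ are intersections of balls, so they lie in $\mathcal A_q$. Since $\theta(G)$ is a maximum of $\#\mathcal P$ uniform variables, its distribution function $J$ is Lipschitz with constant $\#\mathcal P$. By (B.6), $1-J(\theta(N))$ converges in law to the uniform distribution on $[0,1]$. It therefore suffices to show that $\hat P_{\rm ad}$ and $\tilde F_{\rm ad}(\tilde N_{\rm ad})$ both equal $1-J(\theta(N))+o_p(1)$.

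**Step (i): the oracle $P$-value.** By (B.6), $\sup|F_p-\Gamma_p|\le\kappa_n$, so $\tilde N_{\rm ad}$ is within $\kappa_n$ of $1-\theta(N)$. Using (B.6) again and the Lipschitz property, $\tilde F_{\rm ad}(z)=1-J(1-z)+O(\kappa_n)$ uniformly in $z$. Hence $\tilde F_{\rm ad}(\tilde N_{\rm ad})=1-J(\theta(N))+O(\kappa_n)$.

**Step (ii): the bootstrap $P$-value.** Let $\hat\Gamma_p$ and $\hat J$ be the empirical distribution functions of $N^b_{(s_0,p)}$ and $\theta(N^b)$ over $1\le b\le B$. The replicates are conditionally i.i.d. So (B.7) also holds for the empirical frequency of $A$, with the bound $3\kappa_n+1/B$. The argument of (B.8) then gives
$$
\lambda:=\max_{p\in\mathcal P}\sup|\hat\Gamma_p-\Gamma_p|+\sup|\hat J-J|+1/B=o_p(1).
$$
By definition,
$$
N_{\rm ad}=\frac B{B+1}\min_p\big\{1-\hat\Gamma_p(N_{(s_0,p)})\big\},\qquad
N^b_{\rm ad}=\min_p\big\{1-\hat\Gamma_p(N^b_{(s_0,p)})\big\}.
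$$
These are within $\lambda$ of $1-\theta(N)$ and $1-\theta(N^b)$, respectively, for all $b$ at once. So the fraction of indices $b$ with $N^b_{\rm ad}\le N_{\rm ad}$ lies between $1-\hat J(\theta(N)+3\lambda)$ and $1-\hat J(\theta(N)-3\lambda)$. As $J$ is Lipschitz, $\hat P_{\rm ad}=1-J(\theta(N))+O(\lambda)$. ∎

### B.3. Proof of Remark 3.3

Fix $p\in\mathcal P$, and let $z_1<z_2$ be the lower and upper quartiles of $\|G\|_{(s_0,p)}$. The density integrates to $1/2$ between them, so $h_q(1/4)\ge2(z_2-z_1)$.

Put $G'=z_1G/\|G\|_{(s_0,p)}$ when $z_1<\|G\|_{(s_0,p)}\le z_2$, and $G'=G$ otherwise. Then $\|G'-G\|_\infty\le z_2-z_1$. Yet the ball of radius $z_1$ has probability $3/4$ for $G'$ and $1/4$ for $G$.

Written as a sum of $n$ i.i.d. Gaussian vectors, $G$ satisfies (A.1). The Gaussian case of Lemma A.3 does not require (S), and it shows that $s_0\sqrt L\,(z_2-z_1)$ cannot tend to zero along any subsequence. Thus $h_q(1/4)\ge c/(s_0\sqrt L)$, and (A)″ gives
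$$
s_0^{14}(\log q)^{10}=o(nL^3).
$$
Where $q\ge n$, we have $L\le2\log q$, so $s_0^{14}L^7=o(n)$. Where $q<n$, we have $L\le2\log n$ and $s_0^{14}=O(n\log^3n)$. In both cases (S) follows. ∎

## Appendix C: Proof of useful lemmas in Appendix A

### C.1. Proof of Lemma A.1

If $U,V\in L^r$ and $\mathbb E[V\mid U]=0$, then
$$
\|U+V\|_{L^r}^2\le\|U\|_{L^r}^2+(r-1)\|V\|_{L^r}^2 .
$$
This is trivial if $U=0$. Otherwise $\phi(t)=\|U+tV\|^2_{L^r}$ is positive and $\phi'(0)=0$. The inequality then follows from Taylor's formula, because Hölder's inequality gives
$$
\phi''(t)\le2(r-1)\,\|U+tV\|_{L^r}^{2-r}\ \mathbb E\big[|U+tV|^{r-2}V^2\big]\le2(r-1)\|V\|_{L^r}^2 .
$$

Label $I$ as $\{1,\dots,l\}$. Then $\zeta-\mathbb E_I\zeta$ is the sum over $i\le l$ of the martingale differences
$$
\mathbb E_{\{i+1,\dots,l\}}\big(\zeta-\mathbb E_{\{i\}}\zeta\big)=\mathbb E_{\{i+1,\dots,l\}}\big(\zeta_i-\mathbb E_{\{i\}}\zeta_i\big).
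$$
The $i$th has norm at most $2\|\zeta_i\|_{L^r}$. Add them one at a time using the inequality above. ∎

### C.2. Proof of Lemma A.2

Part (a) follows by comparing a sum of $M+1$ positive terms with its largest term. For the other parts we use $\partial_k\pi_j=\pi_j(1\{j=k\}-\pi_k)$.

(b) Put $\mu_k=\sum_j\pi_jx_j^k$. The third derivative of $F$ in the direction $x$ is $\mu_3-3\mu_1\mu_2+2\mu_1^3$. By Hölder's inequality, its absolute value is at most $6\sum_j\pi_j|x_j|^3$. So the Taylor remainder is at most $\sum_j\pi_j(y+tx)|x_j|^3$ in absolute value, for some $t\in[0,1]$. If $\|x\|_\infty\le1$, then $\pi_j(y+tx)\le e^2\pi_j(y)$. Otherwise the sum is at most $\|x\|_\infty^3\le\|x\|_\infty^r$.

(c) Evaluate the weights at $Y+a$ and put $\Pi=\sum_j\pi_j$. The second derivative equals $\mathbb E(\Pi-\Pi^2)$. We have $\operatorname{Cov}(Y_j,Y_k)\le\beta^2$, with equality for $j=k$. Gaussian integration by parts therefore gives
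$$
\beta^2\,\mathbb E(\Pi-\Pi^2)\le\sum_{j,k}\operatorname{Cov}(Y_j,Y_k)\,\mathbb E\,\partial_k\pi_j
=\mathbb E\sum_j(Y_j-\mathbb EY_j)\pi_j\le\mathbb E\|Y-\mathbb EY\|_\infty .
$$
The last term is at most $\beta\sqrt{2\log(2M)}$, by the usual bound for a Gaussian maximum. ∎

### C.3. Proof of Lemma A.3

Write $s=s_0$ and fix $\eta\in(0,1)$. Take $A\in\mathcal A_d$ other than $\emptyset$ and $\mathbb R^d$. All estimates below are uniform in $A$.

**Step (i): a smooth sandwich.** Write $A=\{g\le0\}$, where
$$
g(x)=\sup_{v\in V}(v^\top x-t_v)
$$
and each $v\in V$ has $\|v\|_0\le s$ and is scaled so that $\operatorname{Var}(v^\top T)=1$. By (A.1), $\|v\|_2\le C$ and $\|v\|_1\le C\sqrt s$. The $t_v$ are bounded below because $A$ is nonempty.

Group together those $v$ that have the same support and the same integer parts of $(dn)^2v_k$ for all coordinates $k$. There are $M\le(Cd^3n^2)^s$ groups, so $\log(2M)\le\ell:=C_1sL$ for a constant $C_1\ge1$. Pick $v^{(j)}$ in the $j$th group, and let $t_j$ be the infimum of $t_v$ over that group. For all $x,x'$,
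$$
\Big|\max_j\big(v^{(j)\top}x-t_j\big)-g(x')\Big|\le\Delta(x,x'):=\frac{\|x\|_1}{(dn)^2}+C\sqrt s\,\|x-x'\|_\infty .
$$
Put
$$
w=\frac\eta{\sqrt\ell},\qquad\beta=\frac{\ell}{\eta w}=\frac{\ell^{3/2}}{\eta^2},\qquad
f_a(x)=\frac1\beta F\Big(\big(\beta(v^{(j)\top}x-t_j+a)\big)_{j\le M}\Big).
$$
By Lemma A.2(a), for every $a\in\mathbb R$,
$$
\big|f_a(x)-(g(x')+a)_+\big|\le\eta w+\Delta(x,x').\tag{C.1}
$$
Define $\varphi_+=(f_w-f_0)/w$ and $\varphi_-=(f_0-f_{-w})/w$. Both take values in $[0,1]$, because $0\le\partial_af_a\le1$. Since
$$
\frac{g_+-(g-w)_+}{w}\le1\{g>0\}\le\frac{(g+w)_+-g_+}{w},
$$
inequality (C.1) shows that
$$
\varphi_-(x)-4\eta\le1\{x'\notin A\}\le\varphi_+(x)+4\eta\qquad\text{whenever }\Delta(x,x')\le\eta w .
$$
We have $\mathbb E\|T\|_1+\mathbb E\|\bar G\|_1\le Cd$ and $s\le d$. With the hypothesis on $T'$, this makes $\Delta(T,T')$ and $\Delta(\bar G,\bar G)$ both $o_p(w)$. Therefore
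$$
\mathbb E\varphi_-(T)-4\eta-o(1)\le\mathbb P(T'\notin A)\le\mathbb E\varphi_+(T)+4\eta+o(1),\tag{C.2}
$$
and the same holds with $\bar G$ in place of both $T$ and $T'$.

**Step (ii): the Gaussian gap.** By Lemma A.2(c), the second derivative of $a\mapsto\mathbb Ef_a(\bar G)$ is at most $\sqrt{2\ell}$. Hence
$$
\mathbb E\varphi_+(\bar G)-\mathbb E\varphi_-(\bar G)=\frac{\mathbb E(f_w-2f_0+f_{-w})(\bar G)}{w}\le w\sqrt{2\ell}\le2\eta.\tag{C.3}
$$

**Step (iii): Lindeberg replacement.** We claim that $\mathbb E\varphi_\pm(T)-\mathbb E\varphi_\pm(\bar G)\to0$. This is trivial if $T$ is Gaussian, so assume (S).

Take independent vectors $\xi_i'\sim N(0,\operatorname{Cov}\xi_i)$, independent of all the $\xi_k$. They also obey the moment bound in (A.1), since $\|\xi'_{ij}\|_{L^r}\le\sqrt r\,\|\xi_{ij}\|_{L^2}$. With $S_i=\sum_{k<i}\xi_k'+\sum_{k>i}\xi_k$,
$$
\mathbb Ef_a(T)-\mathbb Ef_a(\bar G)=\sum_i\mathbb E\big[f_a(S_i+\xi_i)-f_a(S_i+\xi'_i)\big].
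$$
Expand both terms about $S_i$. The terms of order at most two have equal expectations. To the remainders apply Lemma A.2(b) with $r=L$ and $x_j=\beta v^{(j)\top}\xi$, where $\xi$ is $\xi_i$ or $\xi'_i$.

Put $\sigma=\beta\sqrt{s/n}$. Since $\|v^{(j)}\|_1\le C\sqrt s$, (A.1) gives
$$
\mathbb E|x_j|^3\le C\sigma^3,\qquad
\mathbb E\|x\|_\infty^L\le(C\beta\sqrt s)^L\,\mathbb E\|\xi\|_\infty^L\le d\,(C\sigma L^{3/2})^L .
$$
The weights $\pi_j(y)$ are functions of $S_i$, so they are independent of $x$, and their sum is at most one. Using $dn\le3e^L$ and $\beta w\ge1$, we obtain
$$
\begin{aligned}
\big|\mathbb E\varphi_\pm(T)-\mathbb E\varphi_\pm(\bar G)\big|
&\le\frac{Cn}{\beta w}\Big\{\sigma^3+d\,(C\sigma L^{3/2})^L\Big\}\\
&\le C_\eta\frac{s^5L^{7/2}}{\sqrt n}+\Big(C_\eta\frac{s^2L^3}{\sqrt n}\Big)^L,
\end{aligned}
$$
where $C_\eta$ also depends on $\eta$. Both terms tend to zero by (S), which proves the claim.

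Combining the claim with (C.2) and (C.3) gives
$$
\limsup_{n\to\infty}\ \sup_{A\in\mathcal A_d}\big|\mathbb P(T'\in A)-\mathbb P(\bar G\in A)\big|\le10\eta .
$$
Since $\eta$ is arbitrary, the lemma follows. ∎
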